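\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bits}{\{-1,1\}}
\newcommand{\bn}{\bits^n}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\AS}{\mathrm{AS}}
\newcommand{\E}{\operatorname{\mathbf{E}}}
\renewcommand{\Pr}{\operatorname{\mathbf{Pr}}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A short proof of the average sensitivity bound\\ for polynomial threshold functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diakonikolas, Raghavendra, Servedio and Tan showed that a degree-$d$ polynomial threshold function on $\bn$ has average sensitivity at most $2^{O(d)}\cdot\log n\cdot n^{1-1/(4d+2)}$. We give a short, self-contained proof of the stronger bound $O(n^{1-1/(2d+2)})$. It consists of the Courant--Fischer theorem, applied to an explicit reweighting of the adjacency matrix of the cube, and a union bound over a random $(d+1)$-dimensional subcube. The same eigenvalue comparison also shortens OpenAI's recent proof of the asymptotic Gotsman--Linial conjecture, and improves its bound from $8d\sqrt n$ to $4d\sqrt n$.
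\end{abstract}

\section{Introduction}

A function $f:\bn\to\bits$ is a \emph{degree-$d$ polynomial threshold function} (PTF) if
\[
f(x)=\sign(p(x))
\]
for some real polynomial $p$ of degree at most $d$. A PTF of low degree changes value on only a small fraction of the edges of the cube. The purpose of this paper is to prove this with as little machinery as possible.

\subsection{Average Sensitivity}

Write $x^{\oplus i}$ for $x$ with its $i$-th coordinate negated, and let $s_f(x)$ count the $i\in[n]$ with $f(x^{\oplus i})\ne f(x)$. The \emph{average sensitivity} of $f$ is $\AS(f)=\E[s_f(x)]$, where $x$ is uniform in $\bn$. The asymptotic form of a conjecture of Gotsman and Linial \cite{GL} says that degree-$d$ PTFs have $\AS(f)=O(d\sqrt n)$. Symmetric functions attain this order when $d\le\sqrt n$.

\subsection{Main Results: Upper Bounds on Average Sensitivity}

The main theorem of Diakonikolas, Raghavendra, Servedio and Tan \cite[Theorem~1.1]{DRST} is that every degree-$d$ PTF in $n\ge2$ variables satisfies
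\begin{equation}\label{eq:drst}
\AS(f)\le 2^{O(d)}\cdot\log n\cdot n^{1-1/(4d+2)}.
\end{equation}
Our proof gives a better exponent, and removes the factors $2^{O(d)}$ and $\log n$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $n,d\ge1$, every degree-$d$ PTF $f$ on $\bn$ satisfies
\[
\AS(f)\le C\, n^{1-1/(2d+2)}.
\]
\end{theorem}

The proof rests on a simple eigenvalue comparison, Lemma~\ref{lem:compare}. Applying the same lemma to a less explicit matrix, built from an operator introduced by OpenAI \cite{OpenAI}, we obtain the optimal order with half the constant of \cite{OpenAI}.

\begin{theorem}\label{thm:optimal}
For all $n,d\ge1$, every degree-$d$ PTF $f$ on $\bn$ satisfies
\[
\AS(f)\le 4d\sqrt n.
\]
\end{theorem}

Each theorem implies \eqref{eq:drst}, and neither proof uses the other.

\subsection{Application: noise sensitivity}

Let $0<\eta\le1/2$ and $m=\lfloor1/\eta\rfloor$. By \cite[Theorem~7.1]{DRST}, the noise sensitivity of a degree-$d$ PTF at rate $\eta$ is at most $1/m$ times the largest average sensitivity of a degree-$d$ PTF in $m$ variables. Theorems~\ref{thm:main} and~\ref{thm:optimal} therefore bound it by $O(\eta^{1/(2d+2)})$ and $O(d\sqrt\eta)$ respectively. A bound of this kind is what is needed for the uniform-distribution agnostic learning result of \cite[Section~8]{DRST}.

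\paragraph{Related work.}
The proof of \eqref{eq:drst} in \cite{DRST} uses hypercontractivity, the Carbery--Wright inequality, the invariance principle, and a case analysis on the critical index of $p$. Harsha, Klivans and Meka \cite{HKM} independently obtained a similar bound with similar tools. Both papers also give elementary arguments, but these reach only $O(n^{1-1/2^d})$. Kane \cite{Kane} proved the bound $\sqrt n\,(\log n)^{O(d\log d)}2^{O(d^2\log d)}$, again using invariance and regularity.

The simplest earlier proof of \eqref{eq:drst} that we know is OpenAI's proof that $\AS(f)\le8d\sqrt n$ \cite{OpenAI}. It orthogonalizes the polynomials on the cube with respect to the weight $|p|$ and forms the associated grading operator. It then bounds the commutators of this operator with the coordinates, recovers the sensitive edges from an anticommutator, and estimates that anticommutator through a coupling of two binomial variables. The proof of Theorem~\ref{thm:main} has no orthogonalization, grading operator, commutator or coupling. Its matrices are supported on the edges of the cube, and their entries are given by a formula.

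The work closest to that proof is Grebennikov's exposition \cite{Greb} of an argument found by GPT-6 Pro, which shows that a degree-$d$ rational function bounded by $1$ has total influence $O(d\sqrt n)$. Up to a constant factor, our Lemma~\ref{lem:angle} is a consequence of that result, and the device of multiplying low-degree polynomials by the numerator and by the denominator appears there. We give a shorter, direct proof of the lemma. The step from rational functions to threshold functions (Claim~\ref{claim:local}) is, as far as we know, new, although small subcubes are used in \cite{MNV,Greb} to pass from influence to anti-concentration. Comparing eigenvalues of a reweighted cube is in the spirit of Huang \cite{Huang}, and Claim~\ref{claim:local} is a robust form of the fact that parity on $d+1$ bits is not a degree-$d$ PTF \cite{MP}.

For Theorem~\ref{thm:optimal}, the operator, the statement of the commutator bound, and the orthogonality relation coming from parity are all due to \cite{OpenAI}. Our contribution there is the shorter deduction. Lemma~\ref{lem:compare} replaces the block decomposition and the coupling, an inclusion of subspaces gives the commutator bound, and a count within one row replaces the edge-recovery lemma.

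\subsection{Techniques}

Consider the factor by which $p$ is multiplied when coordinate $j$ is flipped. We first show that this factor, measured as an angle, usually changes very little when a second, random coordinate is flipped. To see this, weight each edge of the cube by the cosine of the change in angle. Since $p$ has degree $d$, the weighting moves each eigenvalue of the adjacency matrix by at most $2d$. A typical eigenvalue has size about $\sqrt n$, so the sum of the squared entries barely changes, and almost all the cosines are close to $\pm1$.

Now suppose that $d+1$ different flips at $x$ each reverse the sign of $p$. If the corresponding factors stayed constant on the subcube spanned by these flips, then $f$ would be a parity on that subcube, which is impossible. Hence $d+1$ random coordinates are rarely all sensitive. This bounds a $(d+1)$-st moment, and Jensen's inequality finishes the proof.

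\subsection{Organization}

Section~\ref{sec:prel} contains the notation and the eigenvalue comparison. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and Theorem~\ref{thm:optimal} in Section~\ref{sec:optimal}. Section~\ref{sec:discussion} comments on what the arguments lose.

\section{Definitions and Background}\label{sec:prel}

\subsection{Basic Definitions}

Throughout, $f=\sign(p)$ with $\deg p\le d$ and $\sign(0)=1$. Adding a small positive constant to $p$ does not change $f$, so we assume that $p$ has no zero on the cube. All constants hidden in $O(\cdot)$ are absolute.

Let $N=2^n$. We view real functions on $\bn$ as vectors in $\R^N$, with $\la u,v\ra=\sum_xu(x)v(x)$. The monomials $x_S=\prod_{i\in S}x_i$ form an orthogonal basis. For an integer $k$, let $V_k$ be the span of those with $|S|\le k$; thus $V_k=\{0\}$ for $k<0$ and $V_k=\R^N$ for $k\ge n$. Since $x_i^2=1$, every polynomial of degree at most $k$ defines an element of $V_k$.

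Let $A$ be the adjacency matrix of the cube, $(Au)(x)=\sum_iu(x^{\oplus i})$. Then $Ax_S=(n-2|S|)x_S$, so
\begin{equation}\label{eq:lowdeg}
\la u,Au\ra\ge(n-2k)\|u\|^2\qquad\text{for all }u\in V_k.
\end{equation}

\subsection{Spectral Facts}

We use the following half of the Courant--Fischer theorem (see \cite[Section~4.2]{HJ}).

\begin{fact}\label{fact:cf}
Let $B$ be a real symmetric matrix. If $\la v,Bv\ra\ge c\|v\|^2$ for all $v$ in a subspace of dimension at least $m$, then the $m$-th largest eigenvalue of $B$ is at least $c$.
\end{fact}

\begin{lemma}\label{lem:compare}
Let $B$ be a real symmetric matrix indexed by $\bn$, and let $t\ge0$. Suppose that
\begin{enumerate}
\item[(i)] for some $h:\bn\to\bits$, we have $B_{xy}=0$ whenever $h(x)=h(y)$;
\item[(ii)] for each $0\le k\le n$, we have $\la v,Bv\ra\ge(n-2k-t)\|v\|^2$ on a subspace of dimension $\dim V_k$.
\end{enumerate}
Then $\E_x\big[\sum_yB_{xy}^2\big]\ge n-2t\sqrt n$.
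\end{lemma}

\begin{proof}
We may assume $t\le\sqrt n$. Let $\lambda_1\ge\dots\ge\lambda_N$ and $\mu_1\ge\dots\ge\mu_N$ be the eigenvalues of $A$ and $B$. If $\lambda_m=n-2k$ then $m\le\dim V_k$, so (ii) and Fact~\ref{fact:cf} give $\mu_m\ge\lambda_m-t$.

By (i), conjugation by $\mathrm{diag}(h)$ turns $B$ into $-B$. So the spectrum of $B$, like that of $A$, is symmetric about $0$, and the same inequality at index $N+1-m$ reads $-\mu_m\ge-\lambda_m-t$. Hence $|\mu_m-\lambda_m|\le t$ for every $m$. Since $\|\lambda\|^2=\sum_{x,y}A_{xy}^2=nN$, the triangle inequality gives
\[
\Big(\sum_{x,y}B_{xy}^2\Big)^{1/2}=\|\mu\|\ge\|\lambda\|-t\sqrt N=(\sqrt n-t)\sqrt N.
\]
Square this and divide by $N$.
\end{proof}

\section{Boolean Average Sensitivity}\label{sec:main}

\subsection{Overview of proof}

For $x\in\bn$ and $j\in[n]$, put
\[
r_j(x)=-\frac{p(x^{\oplus j})}{p(x)},\qquad
\theta_j(x)=\arctan r_j(x),\qquad
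D(x)=\{j:0<r_j(x)\le1\}.
\]
Flipping coordinate $j$ changes $f(x)$ exactly when $r_j(x)>0$. In that case $j$ belongs to $D(x)$ or to $D(x^{\oplus j})$, because $r_j(x)\,r_j(x^{\oplus j})=1$. Therefore
\begin{equation}\label{eq:orient}
\AS(f)\le2\E[|D(x)|].
\end{equation}

\begin{definition}
Let $\eps=4^{-d-1}/d$. A triple $(y,i,j)\in\bn\times[n]\times[n]$ is \emph{bad} if $i=j$ or
\[
\big|\sin\big(\theta_j(y)-\theta_j(y^{\oplus i})\big)\big|>\eps.
\]
\end{definition}

Given $j_0,\dots,j_d\in[n]$ and $T\subseteq\{0,\dots,d\}$, let $x^T$ be the point obtained from $x$ by flipping coordinate $j_a$ once for each $a\in T$. The theorem follows from two claims, proved in Sections~\ref{sec:rare} and~\ref{sec:local}.

\begin{claim}\label{claim:rare}
A uniformly random triple is bad with probability at most $2^{O(d)}/\sqrt n$.
\end{claim}

\begin{claim}\label{claim:local}
If $j_0,\dots,j_d\in D(x)$, then $(x^T,j_a,j_b)$ is bad for some $T\subseteq\{0,\dots,d\}$ and some $a\ne b$.
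\end{claim}

\subsubsection{Proof of Theorem~\ref{thm:main} assuming Claims~\ref{claim:rare} and~\ref{claim:local}}

Choose $x\in\bn$ and $j_0,\dots,j_d\in[n]$ independently and uniformly. For each of the $2^{d+1}d(d+1)$ choices of $T$ and $a\ne b$, the triple $(x^T,j_a,j_b)$ is uniformly distributed, since $x^T$ is uniform given $j_0,\dots,j_d$. By Jensen's inequality, the two claims and a union bound,
\[
\left(\frac{\E[|D(x)|]}{n}\right)^{d+1}
\le\E\left[\left(\frac{|D(x)|}{n}\right)^{d+1}\right]
=\Pr[j_0,\dots,j_d\in D(x)]
\le\frac{2^{O(d)}}{\sqrt n}.
\]
Taking $(d+1)$-st roots and using \eqref{eq:orient} gives $\AS(f)=O(n^{1-1/(2d+2)})$. \qed

\subsection{Proof of Claim~\ref{claim:rare}}\label{sec:rare}

\begin{lemma}\label{lem:angle}
Let $p,q\in V_d$ with $p$ nowhere zero, and let $\theta=\arctan(q/p)$. For uniform $x\in\bn$ and $i\in[n]$,
\[
\E\big[\sin^2\big(\theta(x)-\theta(x^{\oplus i})\big)\big]\le\frac{4d}{\sqrt n}.
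\]
\end{lemma}

\begin{proof}
Let $B_{xy}=A_{xy}\cos(\theta(x)-\theta(y))$. Condition (i) of Lemma~\ref{lem:compare} holds with $h(x)=x_1\cdots x_n$. For (ii), take the functions $v=pu/\cos\theta$ with $u\in V_k$, which form a space of dimension $\dim V_k$. Both $v\cos\theta=pu$ and $v\sin\theta=qu$ lie in $V_{k+d}$. Expanding the cosine of a difference and applying \eqref{eq:lowdeg}, we get
\begin{align*}
\la v,Bv\ra&=\la pu,A(pu)\ra+\la qu,A(qu)\ra\\
&\ge(n-2k-2d)\big(\|pu\|^2+\|qu\|^2\big)=(n-2k-2d)\|v\|^2.
\end{align*}
Lemma~\ref{lem:compare} with $t=2d$ now gives $n\E[\cos^2(\theta(x)-\theta(x^{\oplus i}))]\ge n-4d\sqrt n$, as required.
\end{proof}

For each $j$, apply the lemma with $q(x)=-p(x^{\oplus j})$, so that $\theta=\theta_j$. By Markov's inequality, a random triple is bad with probability at most
\[
\frac1n+\frac{4d}{\eps^2\sqrt n}\le\frac{5d^3\,16^{d+1}}{\sqrt n}.
\]
This proves Claim~\ref{claim:rare}. \qed

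\subsection{Proof of Claim~\ref{claim:local}}\label{sec:local}

Suppose that none of these triples is bad. In particular, $j_0,\dots,j_d$ are distinct. Put $\delta=2d\eps=2^{-2d-1}$. We first show that
\begin{equation}\label{eq:range}
-\delta<r_{j_b}(x^T)\le2\qquad\text{whenever }b\notin T.
\end{equation}
Write $r=r_{j_b}(x)\in(0,1]$ and $r'=r_{j_b}(x^T)$. Walk from $x$ to $x^T$ in $|T|\le d$ flips. Since $|\sin(\alpha+\beta)|\le|\sin\alpha|+|\sin\beta|$, we have
\[
\frac{|r-r'|}{\sqrt{(1+r^2)(1+r'^2)}}
=\big|\sin\big(\theta_{j_b}(x)-\theta_{j_b}(x^T)\big)\big|\le d\eps.
\]
The denominator is at most $2\max\{1,|r'|\}$, so $|r-r'|\le\delta\max\{1,|r'|\}$. This rules out $r'>2$, where $|r-r'|>r'/2$. It also rules out $r'\le-\delta$, where $|r-r'|>|r'|$. Thus \eqref{eq:range} holds.

Now let $g(T)=(-1)^{|T|}p(x^T)/p(x)$. Telescoping along a walk from $x$ to $x^T$ writes $g(T)$ as a product of $|T|\le d+1$ of the ratios in \eqref{eq:range}. If this product is negative then one of its factors lies in $(-\delta,0)$, so in all cases $g(T)\ge-\delta2^d=-2^{-d-1}$. As $g(\emptyset)=1$,
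\[
\sum_Tg(T)\ge1-(2^{d+1}-1)\,2^{-d-1}>0.
\]
But every monomial of $p$ omits one of the $d+1$ variables $x_{j_0},\dots,x_{j_d}$, so $\sum_T(-1)^{|T|}p(x^T)=0$. This contradiction proves Claim~\ref{claim:local}, and with it Theorem~\ref{thm:main}. \qed

\section{A Bound of Optimal Order on Boolean Average Sensitivity}\label{sec:optimal}

We now prove Theorem~\ref{thm:optimal}. For symmetric matrices, $X\preceq Y$ means that $Y-X$ is positive semidefinite. Following \cite{OpenAI}, let
\[
F_k=\{\sqrt{|p|}\,u:u\in V_k\},\qquad h(x)=f(x)\,x_1\cdots x_n,
\]
and let $H$ and $Z_i$ be the diagonal matrices of multiplication by $h$ and by $x_i$. Let $Q_k$ be the orthogonal projection onto $F_k$, and set
\[
R=Q_0+Q_1+\dots+Q_{n-1}.
\]
(The grading operator of \cite{OpenAI} is $nI-R$.)

\begin{lemma}\label{lem:R}
The matrix $R$ has the following properties.
\begin{enumerate}
\item[(a)] $\sum_{y:\,y_i\ne x_i}(2R_{xy})^2\le1$ for every $x\in\bn$ and $i\in[n]$.
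\item[(b)] $R+HRH\preceq(n+d)I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $Z_iF_k\subseteq F_{k+1}$, we have $Z_iQ_kZ_i\preceq Q_{k+1}$. Summing over $0\le k<n$ gives $Z_iRZ_i-R\preceq I$, and conjugating by $Z_i$ gives $R-Z_iRZ_i\preceq I$. So $R-Z_iRZ_i$ has operator norm at most $1$, and each of its rows has length at most $1$. Its $(x,y)$ entry is $2R_{xy}$ if $y_i\ne x_i$, and $0$ otherwise.

(b) If $u\in V_k$ and $v\in V_{n-1-d-k}$, then $puv\in V_{n-1}$, and so
\[
\big\la\sqrt{|p|}\,u,\;H\sqrt{|p|}\,v\big\ra=\la puv,\;x_1\cdots x_n\ra=0.
\]
Thus $F_k\perp HF_{n-1-d-k}$, which gives $Q_k+HQ_{n-1-d-k}H\preceq I$. Sum over $0\le k<n$. The left side becomes $R+HRH$ with at most $d$ of the terms $HQ_\ell H$ missing, and each missing term is $\preceq I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Let $B=R-HRH$. Then $B_{xy}=2R_{xy}$ if $h(x)\ne h(y)$, and $B_{xy}=0$ otherwise. A vector $v\in F_k$ is fixed by $Q_k,\dots,Q_{n-1}$, so $\la v,Rv\ra\ge(n-k)\|v\|^2$. By (b),
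\[
\la v,Bv\ra\ge2\la v,Rv\ra-(n+d)\|v\|^2\ge(n-2k-d)\|v\|^2.
\]
As $\dim F_k=\dim V_k$, Lemma~\ref{lem:compare} with $t=d$ gives $\E_x[\sum_yB_{xy}^2]\ge n-2d\sqrt n$.

Next fix $x$. Let $c_i=1/2$ if $f(x^{\oplus i})\ne f(x)$, and $c_i=1$ otherwise. If $h(y)\ne h(x)$, then either $y$ differs from $x$ in at least two coordinates, or $y=x^{\oplus i}$ with $c_i=1$. In both cases $\sum_{i:\,y_i\ne x_i}c_i\ge1$. By (a),
\[
\sum_yB_{xy}^2\le\sum_ic_i\sum_{y:\,y_i\ne x_i}(2R_{xy})^2\le\sum_ic_i=n-\frac{s_f(x)}2.
\]
Averaging over $x$ and comparing the two bounds gives $\AS(f)\le4d\sqrt n$.
\end{proof}

\section{Discussion}\label{sec:discussion}

For fixed $d$, Section~\ref{sec:main} shows that $\E[(|D(x)|/n)^{d+1}]$ is at most a constant times $n^{-1/2}$. This order is attained by $p=x_1+\dots+x_n$ with $n$ odd. The loss in the exponent of Theorem~\ref{thm:main} therefore comes from Jensen's inequality. Section~\ref{sec:optimal} avoids the loss, but its matrix is defined through projections. It would be interesting to know whether an explicit weighting of the edges, as in Lemma~\ref{lem:angle}, can give $O(d\sqrt n)$ directly. We also do not know whether the constant $4$ can be lowered to $1$, which would give the inequality $\AS(f)\le d\sqrt n$ discussed in \cite{DRST}.

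\begin{thebibliography}{DRST14}

\bibitem[DRST14]{DRST}
I.~Diakonikolas, P.~Raghavendra, R.~A. Servedio and L.-Y. Tan.
Average sensitivity and noise sensitivity of polynomial threshold functions.
\emph{SIAM J. Comput.} 43(1):231--253, 2014. arXiv:0909.5011.

\bibitem[GL94]{GL}
C.~Gotsman and N.~Linial.
Spectral properties of threshold functions.
\emph{Combinatorica} 14(1):35--50, 1994.

\bibitem[Gre26]{Greb}
A.~Grebennikov.
Optimal bound for the polynomial Littlewood--Offord problem.
arXiv:2610.08708, 2026.

\bibitem[HKM14]{HKM}
P.~Harsha, A.~Klivans and R.~Meka.
Bounding the sensitivity of polynomial threshold functions.
\emph{Theory of Computing} 10(1):1--26, 2014.

\bibitem[HJ13]{HJ}
R.~A. Horn and C.~R. Johnson.
\emph{Matrix Analysis}, second edition.
Cambridge University Press, 2013.

\bibitem[Hua19]{Huang}
H.~Huang.
Induced subgraphs of hypercubes and a proof of the Sensitivity Conjecture.
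\emph{Ann. of Math.} 190(3):949--955, 2019.

\bibitem[Kan14]{Kane}
D.~M. Kane.
The correct exponent for the Gotsman--Linial conjecture.
\emph{Computational Complexity} 23(2):151--175, 2014.

\bibitem[MNV16]{MNV}
R.~Meka, O.~Nguyen and V.~Vu.
Anti-concentration for polynomials of independent random variables.
\emph{Theory of Computing} 12, 2016.

\bibitem[MP69]{MP}
M.~Minsky and S.~Papert.
\emph{Perceptrons}.
MIT Press, 1969.

\bibitem[Ope26]{OpenAI}
OpenAI.
Average sensitivity of polynomial threshold functions.
Preprint dated September 25, 2026. \url{https://github.com/openai/math}.

\end{thebibliography}

\end{document}
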